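\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{note}{Remark}
\DeclareMathOperator{\rank}{rank}

\title{On the binary codes with parameters of shortened Kerdock codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that all shortened Kerdock codes are optimal: if $N=4^m$, $m\ge2$, then
a binary code of length $N-1$ and distance $(N-\sqrt N)/2$ has at most $N^2/2$
words. This gives a new infinite series of exact values of $A(n,d)$ and
strengthens the recently established optimality of the Kerdock codes.
The proof rests on a general inequality, which bounds the size of a code by a
convex combination of a linear programming bound and a dimension bound.
In particular, $A(n,d)\le d\,(n+1+2(j+1)^2/(n-j^2))$ whenever
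$0<j=n-2d<\sqrt n$. We also show that a code with the parameters of a shortened
Kerdock code can be lengthened to a Kerdock-like code if and only if it is an
orthogonal array of strength $4$.
\end{abstract}

An $(n,M,d)$ \emph{code} is a set of $M$ binary words of length $n$, any two of
which differ in at least $d$ positions. The largest possible $M$ is denoted by
$A(n,d)$, and a code of this size is called \emph{optimal}.

We write $d(x,y)$ for the Hamming distance and $\bar1$ for the all-one word.
For a code $C$, the code $C0$ is obtained by appending $0$ to every word, and
$C1$ is defined likewise. To \emph{shorten} a code is to keep the words ending
in $0$ and to erase this last symbol.

A code is an \emph{orthogonal array of strength $r$} if, in any $r$ positions,
all $2^r$ patterns occur equally often.

Let $N=4^m$, $m\ge2$, and $d=(N-\sqrt N)/2$. As in \cite{ABS}, a code of length
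$N$ with $N^2$ words is \emph{Kerdock-like} if its nonzero distances belong to
$\{d,N/2,N-d,N\}$. The Kerdock codes \cite{Ker}, \cite[Ch.~15]{MS} are codes of
this kind, and they exist for all $m\geq 2$. They are closed under adding
$\bar 1$, so shortening them gives $(N-1,N^2/2,d)$ codes.

The Kerdock codes have long been known to be asymptotically optimal, see
\cite{Lev}. Their exact optimality for $m>2$ is recent. Cohn, de Laat, and
Leijenhorst \cite{CLL} proved it for $m\le5$ by exact semidefinite programming,
and Cheng proved it for the remaining $m$ (we rely on the account after
Conjecture~1.4 in \cite{CLL}).

The $1$-perfect codes stay optimal after one, two, or three shortenings
\cite{BB}. The corresponding question for the Kerdock codes is:
\emph{is a shortened Kerdock code optimal?} Since $A(N,d)\le2A(N-1,d)$, a
positive answer implies the optimality of the Kerdock code itself, but there is
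no implication in the other direction.

Delsarte \cite[p.~82]{Del} proved the bound $N^2/2$ under the additional
assumption that $d$, $N/2$, $N-d$ are the only distances. Abdukhalikov, Bannai,
and Suda \cite{ABS} proved the analogous statement for two shortenings, and they
proposed the shortened codes as candidates for optimal configurations. For
unrestricted codes, as far as we know, the answer was known only for $m=2$,
where $A(15,6)=128$ \cite{MS}. For $m=3$, the shortened Kerdock code has $2048$
words, while Levenshtein's bound gives $A(62,28)\le1081$ (see \cite{ABS}) and
hence $A(63,28)\le2162$.

Here we answer the question for every $m$ (Theorem~\ref{th:ker}):
$$A\bigl(4^m-1,\;2^{2m-1}-2^{m-1}\bigr)=2^{4m-1}.$$
The proof needs no computer and does not use the optimality of the Kerdock codes.
It is a special case of the inequality
$$M\le(1-s)R+sL$$
(Theorem~\ref{th:main}), where $s$ is the largest allowed inner product, $L$ is
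the value of a linear programming bound, and $R$ is the dimension of a space of
polynomials. We also give criteria for lengthening an optimal code
(Theorem~\ref{th:emb}) and a bound for spherical codes (Theorem~\ref{th:sph}).
We do not settle whether every optimal code can be lengthened, nor whether the
doubly-shortened Kerdock codes are optimal.

The lengthening question follows, and the proof loosely resembles,
Krotov's study of the codes with parameters of
doubly-shortened $1$-perfect codes \cite{Kro}. There, linear programming
determines only averages, and the object to be understood is the part of the
hypercube left over by the code. The decisive step is to take the second moment
of this part as seen from each vertex and to apply the Cauchy--Bunyakovsky
inequality, which makes the partition equitable. We take a similar step, with the
null space of a matrix attached to the code in the role of the leftover part.
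A hypothetical larger code need not be regular, so we first find weights that
make it regular.

The other ingredients are the polynomials of Levenshtein \cite{Lev} and the
dimension count behind the absolute bound \cite{DGS}. The null space of a Gram
matrix was used, for a different range of parameters, by Bukh and Cox \cite{BC}.

\section{Notation and basic facts}

Let $0<s<1$. By an \emph{$s$-code} we mean a finite nonempty set $X$ of unit
vectors in $\mathbb R^n$ such that
$$t_{xy}=\langle x,y\rangle\le s\qquad\mbox{for all different }x,y\in X.$$
We put $M=|X|$. An $s$-code is \emph{binary} if all coordinates of its vectors
are $\pm1/\sqrt n$. The substitution $0\to1/\sqrt n$, $1\to-1/\sqrt n$ turns an
$(n,M,d)$ code with $d<n/2$ into a binary $s$-code with $s=1-2d/n$.

For a polynomial $h$, let $h[X]$ be the $M\times M$ matrix
$(h(t_{xy}))_{x,y\in X}$. The all-one matrix is $J$, and $B\succeq0$ means that
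$B$ is positive semidefinite. Denote
$$u(t)=nt^2-1 .$$

\begin{lemma}[Schur]\label{l:schur}
The entrywise product of positive semidefinite matrices is positive
semidefinite. In particular, the sum of its entries is nonnegative.
\end{lemma}

\begin{lemma}\label{l:gram}
The matrices $t[X]$, $u[X]$, and $(tu)[X]$ are positive semidefinite.
Moreover, $\rank t[X]\le n$ and $\rank u[X]\le n(n+1)/2-1$.
If $X$ is binary, then $\rank u[X]\le n(n-1)/2$.
\end{lemma}

\begin{proof}
The matrix $t[X]$ is the Gram matrix of $X$. The matrix $u[X]$ is the Gram
matrix of the symmetric matrices $\sqrt n\,(xx^{\rm T}-I/n)$, $x\in X$. These
have zero trace, and in the binary case they have zero diagonal. For $(tu)[X]$,
apply Lemma~\ref{l:schur}.
\end{proof}

\section{Weights that make a code regular}

In this and the next section, $X$ is an $s$-code, $g$ is a real polynomial, and
$$\varphi(t)=(t-s)\,g(t),\qquad f(t)=(t-s)\,g(t)^2 .$$
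We assume that
\begin{equation}\label{eq:lp}
f[X]-f_0J\succeq0\qquad\mbox{for some number }f_0>0 .
\end{equation}
This is the usual hypothesis of the linear programming method, which gives
$M\le f(1)/f_0$. The row sums of $f[X]$ may vary from row to row. The next lemma
makes them equal by weighting the codewords.

\begin{lemma}\label{l:w}
There are positive numbers $z_x$, $x\in X$, such that the nonnegative numbers
$$a_x=\sum_{y\ne x}(s-t_{xy})\,g(t_{xy})^2z_y$$
satisfy
\begin{equation}\label{eq:a}
f(1)z_x=1+a_x\quad\mbox{for all }x\in X,
\qquad\quad
\sum_{x\in X}a_x\le\frac{f(1)}{f_0}-M .
\end{equation}
\end{lemma}

\begin{proof}
Put $K=f[X]$. For a vector $v\in\mathbb R^X$, let $|v|$ be the vector of the
absolute values of its entries. The off-diagonal entries of $K$ are nonpositive.
So, by (\ref{eq:lp}),
\begin{equation}\label{eq:abs}
v^{\rm T}Kv\;\ge\;|v|^{\rm T}K|v|\;\ge\;f_0\Big(\sum_x|v_x|\Big)^2 .
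\end{equation}
Hence $K$ is positive definite, and in particular $f(1)>0$.

The function $v^{\rm T}Kv-2\sum_xv_x$ has a unique minimum point $z$, and all
entries of $Kz$ equal $1$. By (\ref{eq:abs}), replacing $z$ by $|z|$ does not
increase this function; thus $z=|z|$ and $a_x\ge0$. The equation $(Kz)_x=1$ is
the first part of (\ref{eq:a}), and it shows that $z_x>0$.

Finally, $\sum_xz_x=z^{\rm T}Kz\ge f_0(\sum_xz_x)^2$, so $\sum_xz_x\le1/f_0$.
Summing the first part of (\ref{eq:a}) over $x$ now gives the second.
\end{proof}

\section{A second-moment inequality}

\begin{theorem}\label{th:main}
If {\rm(\ref{eq:lp})} holds and $\rank\varphi[X]\le R$, then
$$M\le(1-s)\,R+s\,\frac{f(1)}{f_0}.$$
\end{theorem}

\begin{proof}
Take $z_x$ and $a_x$ from Lemma~\ref{l:w}, and consider the space
$$V=\Big\{v\in\mathbb R^X\ \Big|\
\sum_{y\in X}\varphi(t_{xy})\sqrt{z_y}\,v_y=0\ \mbox{ for all }x\in X\Big\}.$$
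The weights are positive, so $k=\dim V=M-\rank\varphi[X]\ge M-R$.
Let $P=(p_{xy})$ be the matrix of the orthogonal projection onto $V$. Then
\begin{equation}\label{eq:P}
\sum_xp_{xx}=\sum_{x,y}p_{xy}^2=k .
\end{equation}
We will estimate in two ways the second moments
$$c_x=\sum_{y\in X}(s-t_{xy})\,p_{xy}^2 .$$

\emph{The sum over all codewords.} By Lemma~\ref{l:schur}, applied to $P$, $P$,
and $t[X]$, we have $\sum_{x,y}t_{xy}p_{xy}^2\ge0$. Together with (\ref{eq:P}),
this gives
\begin{equation}\label{eq:up}
\sum_xc_x\le sk .
\end{equation}

\emph{A single codeword.} Fix $x$. The $x$th row of $P$ belongs to $V$. Write
the $x$th equation from the definition of $V$ for this row, and separate the
term with $y=x$:
$$(1-s)\,g(1)\sqrt{z_x}\,p_{xx}
=\sum_{y\ne x}(s-t_{xy})\cdot g(t_{xy})\sqrt{z_y}\cdot p_{xy}.$$
All the factors $s-t_{xy}$ on the right are nonnegative. So the
Cauchy--Bunyakovsky inequality yields
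$$(1-s)^2g(1)^2z_x\,p_{xx}^2\;\le\;a_x\sum_{y\ne x}(s-t_{xy})\,p_{xy}^2
\;=\;a_x\bigl(c_x+(1-s)p_{xx}^2\bigr).$$
By (\ref{eq:a}), $(1-s)g(1)^2z_x=f(1)z_x=1+a_x$. Thus the left-hand side equals
$(1-s)(1+a_x)p_{xx}^2$. Cancelling $(1-s)a_xp_{xx}^2$, we get
\begin{equation}\label{eq:low}
(1-s)\,p_{xx}^2\le a_xc_x .
\end{equation}
Note that $c_x\ge0$. Indeed, if $a_x>0$, this follows from (\ref{eq:low}).
If $a_x=0$, then $p_{xx}=0$, and all other terms of $c_x$ are nonnegative.

\emph{Comparison.} From (\ref{eq:P}), (\ref{eq:low}), the Cauchy--Bunyakovsky
inequality, and (\ref{eq:up}),
$$(1-s)k^2\le\Big(\sum_x\sqrt{a_xc_x}\Big)^2
\le\Big(\sum_xa_x\Big)\Big(\sum_xc_x\Big)\le sk\sum_xa_x .$$
Therefore $(1-s)k\le s\sum_xa_x$, which is also true for $k=0$.
By (\ref{eq:a}),
\begin{equation}\label{eq:chain}
(1-s)(M-R)\le(1-s)k\le s\sum_xa_x\le s\Big(\frac{f(1)}{f_0}-M\Big),
\end{equation}
and the theorem follows.
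\end{proof}

\begin{note}
For $R$, one can always take the dimension of the space of polynomial functions
of degree at most $1+\deg g$ on the sphere or on the hypercube.
Theorem~\ref{th:main} improves the linear programming bound given by $f$
exactly when that bound exceeds $R$.
\end{note}

\section{Optimality of shortened Kerdock codes}

\begin{prop}\label{p:cubic}
Let $X$ be an $s$-code in $\mathbb R^n$, where $0<s<1/\sqrt n$. Then
$$M\le(1-s)\Big(n+\rank u[X]+\frac{(1+ns)^2}{1-ns^2}\Big).$$
\end{prop}

\begin{proof}
Put $\delta=1-ns^2$, so that $0<\delta<1$, and take $g(t)=1+nst$. Then
$\varphi=su+\delta t$, and hence $\rank\varphi[X]\le n+\rank u[X]$.
Multiplying by $g$ once more and using $nt^2=u+1$, we find
\begin{equation}\label{eq:f}
f=(1-\delta)\,tu+s(1+\delta)\,u+\delta\,t+s\delta .
\end{equation}
By Lemma~\ref{l:gram}, condition (\ref{eq:lp}) holds with $f_0=s\delta$.
Since $f(1)=(1-s)(1+ns)^2$, the claim is a case of Theorem~\ref{th:main}.
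\end{proof}

\begin{theorem}\label{th:bin}
If $j=n-2d$ satisfies $0<j<\sqrt n$, then
$$A(n,d)\le d\,\Big(n+1+\frac{2(j+1)^2}{n-j^2}\Big).$$
\end{theorem}

\begin{proof}
Apply Proposition~\ref{p:cubic} with $s=j/n$. We have $1-s=2d/n$,
$1+ns=j+1$, and $1-ns^2=(n-j^2)/n$. By Lemma~\ref{l:gram},
$n+\rank u[X]\le n(n+1)/2$.
\end{proof}

\begin{theorem}\label{th:ker}
Let $N=4^m$, $m\ge2$, and $d=(N-\sqrt N)/2$. Then
$$A(N-1,d)=A(N-2,d-1)=N^2/2 .$$
In particular, every shortened Kerdock code is optimal.
\end{theorem}

\begin{proof}
Put $q=\sqrt N$ and $n=N-1$. Then $d=q(q-1)/2$, $j=q-1$, and $n-j^2=2(q-1)$.
Theorem~\ref{th:bin} gives
$$A(N-1,d)\le\frac{q(q-1)}2\Big(q^2+\frac{q^2}{q-1}\Big)=\frac{q^4}2 ,$$
and a shortened Kerdock code has this many words. As $d$ is even, puncturing and
adding a parity check show that $A(N-2,d-1)=A(N-1,d)$.
\end{proof}

For example, $A(63,28)=A(62,27)=2^{11}$ and $A(255,120)=A(254,119)=2^{15}$.
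From $A(N,d)\le2A(N-1,d)$, we also recover the known equality $A(N,d)=N^2$.

\begin{note}
For these parameters, $s=1/(q+1)$, and the two numbers combined in
Theorem~\ref{th:main} are
$$R=\frac{N^2-N}2,\qquad\frac{f(1)}{f_0}=\frac{N^2+N^{3/2}}2 .$$
The first is smaller than the size of the code, and the second is larger.
In a shortened Kerdock code, the weights $z_x$ are equal, and $V$ is spanned by
the characteristic vectors of the $N/2$ cosets of the shortened first-order
Reed--Muller code.
\end{note}

\section{Embedding in Kerdock-like codes}

The lengthening used below, by the translate $C+\bar1$, is the one that appears
for doubly-shortened $1$-perfect codes in \cite{Kro}. The implication from c)
to d) is the main point of the theorem. The other implications are standard
moment computations, included for completeness.

\begin{theorem}\label{th:emb}
Let $N=4^m$, $m\ge2$, $d=(N-\sqrt N)/2$, and let $C$ be an $(N-1,N^2/2,d)$ code.
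Then the following conditions are equivalent:\\
{\rm a)} $C0$ is contained in a Kerdock-like code;\\
{\rm b)} no distance in $C$ exceeds $N-d$;\\
{\rm c)} $C$ is an orthogonal array of strength $4$;\\
{\rm d)} all nonzero distances in $C$ belong to $\{d,N/2,N-d\}$.
\end{theorem}

\begin{proof}
If d) holds, then $C0\cup(C+\bar1)1$ is Kerdock-like, which gives a).
Condition a) implies b), because two words of $C0$ cannot be at distance $N$.

For the other implications, put $q=\sqrt N$ and $M=N^2/2$. Regard the words of
$C0$ as vectors $x\in\{1,-1\}^N$ with $x_N=1$, and denote
$$\theta=\theta_{xy}=\frac{\langle x,y\rangle}{q}=\frac{N-2d(x,y)}q .$$
Then $\theta_{xx}=q$, and $\theta_{xy}\le1$ for $x\ne y$. The distances $d$,
$N/2$, $N-d$ correspond to $\theta=1,0,-1$.

For $S\subset\{1,\ldots,N\}$, put $x_S=\prod_{i\in S}x_i$ and
$h_S=\sum_{x\in C0}x_S$. Condition c) says that $h_S=0$ for all nonempty
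$S\subset\{1,\ldots,N-1\}$ with $|S|\le4$. As $x_N=1$, this is the same as
$h_S=0$ for all $S\subset\{1,\ldots,N\}$ of size $2$ or $4$.

With $K_r=\sum_{|S|=r}x_Sy_S$, we have $\sum_{x,y}K_r=\sum_{|S|=r}h_S^2$ and
\begin{align}
\theta^2-1&=2K_2/N,\label{eq:2}\\
\theta(\theta^2-1)&=\bigl(6K_3+2(N-1)K_1\bigr)/q^3,\label{eq:3}\\
\theta^2(\theta^2-1)&=\bigl(24K_4+(10N-16)K_2+2N(N-1)\bigr)/N^2 .\label{eq:4}
\end{align}
Sum (\ref{eq:4}) over all $x$ and $y$. The constant term contributes $MN(N-1)$,
and so do the pairs with $x=y$ on the left. Hence
\begin{equation}\label{eq:sum4}
N^2\sum_{x\ne y}\theta^2(\theta^2-1)
=24\sum_{|S|=4}h_S^2+(10N-16)\sum_{|S|=2}h_S^2 .
\end{equation}
If b) holds, then every term on the left is nonpositive. So the right-hand side
is zero, and c) follows.

Now assume c). Then the sum in (\ref{eq:sum4}) is zero. Also,
$\sum_{x,y}K_3=0$ and $\sum_{x,y}K_1=h_{\{N\}}^2=M^2$. Thus the sum of
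(\ref{eq:3}) over all pairs is $Mq(N-1)$, which is the contribution of the pairs
with $x=y$. We obtain
\begin{equation}\label{eq:zero}
\sum_{x\ne y}\theta^2(\theta^2-1)=0,\qquad\sum_{x\ne y}\theta(\theta^2-1)=0 .
\end{equation}
Let $Y$ be the matrix with entries $x_S$, where $x\in C0$ and $|S|=2$.
By c), $Y^{\rm T}Y=MI$. By (\ref{eq:2}), the matrix $\Phi=(\theta_{xy}^2-1)$
equals $2YY^{\rm T}/N$, so $\Phi^2=N\Phi$. Therefore $E=NI-\Phi$ satisfies
$E^2=NE$ and $E\succeq0$. Its diagonal entries are $1$, and hence
$\sum_{x,y}E_{xy}^2=NM$.

The matrix $(\theta_{xy}-1/q)$ is positive semidefinite, being proportional to
the Gram matrix of $C$. Lemma~\ref{l:schur} gives
$$0\le\sum_{x,y}E_{xy}^2\Big(\theta_{xy}-\frac1q\Big)
=Mq+\sum_{x\ne y}\theta(\theta^2-1)^2-\frac{NM}q
=\sum_{x\ne y}\theta(\theta^2-1)^2 .$$
Adding the two sums from (\ref{eq:zero}), we arrive at
$$\sum_{x\ne y}\theta^2(\theta+1)^2(\theta-1)\ge0 .$$
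No term here is positive. So all terms vanish, and d) holds.
\end{proof}

\begin{note}
For an arbitrary $(N-1,N^2/2,d)$ code, all inequalities in (\ref{eq:chain}) are
equalities. Then $z^{\rm T}(f[X]-f_0J)z=0$, and (\ref{eq:f}) shows that
$\sum_xz_xx_S=0$ for every nonempty $S\subset\{1,\ldots,N-1\}$ with $|S|\le3$.
Thus every optimal code is an orthogonal array of strength $3$ with positive
weights. We have not been able to derive condition c) from this.
\end{note}

\section{Spherical codes}

Proposition~\ref{p:cubic} does not require the code to be binary.

\begin{theorem}\label{th:sph}
Let $n\ge2$ and $0<s<1/\sqrt n$. Every $s$-code in $\mathbb R^n$ satisfies
\begin{equation}\label{eq:sph}
M\le(1-s)\Big(\frac{n^2+3n-2}2+\frac{(1+ns)^2}{1-ns^2}\Big).
\end{equation}
Consequently, if $m\to\infty$, $n=4^m-1$, $s\ge1/(2^m+1)$, and
$n(1-ns^2)\to+\infty$, then the largest size of an $s$-code in $\mathbb R^n$ is
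$(1/2+o(1))\,n^2$.
\end{theorem}

\begin{proof}
The bound follows from Proposition~\ref{p:cubic} and Lemma~\ref{l:gram}.
Since $(1+ns)^2\le(1+\sqrt n)^2$, the last fraction in (\ref{eq:sph}) is
$o(n^2)$ under the stated conditions. On the other hand, the shortened Kerdock
code is an $s$-code with $(n+1)^2/2$ vectors.
\end{proof}

\begin{note}
The bound (\ref{eq:sph}) is attained by the tight designs \cite{DGS} with
$(n,s,M)=(7,1/3,56)$, $(22,1/6,275)$, and $(23,1/5,552)$. At $s=1/\sqrt{n+2}$,
it equals $n(n+1)$, the size of a tight $5$-design. So the largest possible
size falls to about half of this value as soon as $n(1-ns^2)$ is large.
For $n=N-1$ and $s=1/(\sqrt N+1)$, the bound exceeds $N^2/2$ by less than $N$.
It therefore does not decide the spherical version of the question, raised in
\cite{ABS}.
\end{note}

Two questions about binary codes are left open.

\medskip\noindent
\textbf{Problem 1.} \emph{Does every $(N-1,N^2/2,(N-\sqrt N)/2)$ code, $N=4^m$,
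satisfy the conditions of Theorem~{\rm\ref{th:emb}}?}

\medskip\noindent
\textbf{Problem 2.} \emph{Is $A(N-2,(N-\sqrt N)/2)=N^2/4$ for all $N=4^m$,
$m\ge3$?}

\medskip
For shortened $1$-perfect codes, the analogue of Problem~1 has a positive answer
\cite{Bla}. Problem~2 is out of reach of Theorem~\ref{th:main} in its present
form: $N^2/4$ is smaller than the dimension of the space of quadratic
polynomials, so nothing forces the space $V$ to be nonzero.

\end{document}
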